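\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{nothm}{Theorem}
\newtheorem{noprop}[nothm]{Proposition}
\newtheorem{nocor}[nothm]{Corollary}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\Sig}{\mathfrak{S}}
\newcommand{\gM}{\mathfrak{M}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\DD}{\mathbb{D}^*}
\newcommand{\vphi}{\varphi}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\MF}{\mathbf{MF}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\BT}{\mathbf{BT}}
\newcommand{\op}{\mathrm{op}}
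\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}

\title[The relative Breuil--Kisin classification]{A short proof of the relative Breuil--Kisin classification of $p$-divisible groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime. We give a short proof of W.~Kim's theorem that $p$-divisible groups over a formally smooth, formally finite-type algebra over a $p$-adic discrete valuation ring are classified by relative Breuil modules and by relative Kisin modules. The residue field need only have a finite $p$-basis, and Kim's more general base rings are included. Starting from de~Jong's theorem on the special fibre, we build all three categories along one tower of square-zero thickenings. A single lifting lemma, which involves no iteration, shows that they grow in the same way.
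\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Over a smooth base in characteristic $p$, crystalline Dieudonn\'e theory describes $p$-divisible groups by modules with a Frobenius and a connection. Over a ramified $p$-adic discrete valuation ring, integral $p$-adic Hodge theory provides two descriptions, one over a divided power ring $S$ and one over a power series ring $\Sig$. Kim \cite{Kim} joined these theories into a classification over relative bases. The purpose of this paper is to give a simpler proof of it.

We first state the results in the basic case; the general hypotheses are in \S\ref{subsec:setting}. Suppose that $p>2$. Let $k$ be a perfect field of characteristic $p$, and let $\mathcal O_K=W(k)[u]/(E)$, where $E$ is an Eisenstein polynomial scaled so that $E(0)=p$. Let $R_0$ be a formally smooth, formally finite-type $W(k)$-algebra with a lift of Frobenius $\vphi$, and put $R=\mathcal O_K\otimes_{W(k)}R_0$. Then $R=\Sig/(E)$ for $\Sig=R_0[[u]]$, and $S$ is the $p$-adically completed divided power envelope of $\Sig\to R$. Breuil modules over $S$ and Kisin modules over $\Sig$ are Frobenius modules of height at most one, with a connection at $u=0$ (Definitions~\ref{def:Breuil} and~\ref{def:Kisin}). We write $\DD$ for the contravariant Dieudonn\'e crystal.

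\begin{nothm}[Theorem~\ref{thm:Breuil}]\label{intro:Breuil}
The functor $G\mapsto\DD(G)(S)$ is an anti-equivalence between $p$-divisible groups over $R$ and Breuil $S$-modules.
\end{nothm}

\begin{noprop}[Proposition~\ref{prop:KB}]\label{intro:KB}
The functor $\gM\mapsto S\otimes_{\vphi,\Sig}\gM$ is an equivalence between Kisin $\Sig$-modules and Breuil $S$-modules.
\end{noprop}

\begin{nocor}[Corollary~\ref{cor:Kisin}]
There is an anti-equivalence $\gM^*$ between $p$-divisible groups over $R$ and Kisin $\Sig$-modules, with $S\otimes_{\vphi,\Sig}\gM^*(G)\cong\DD(G)(S)$. All three functors preserve and reflect short exact sequences.
\end{nocor}

These are Theorem~1, Proposition~2 and Corollary~3 of \cite{Kim}. We do not revisit the applications made there to Galois representations and finite flat group schemes, or the partial results for $p=2$.

We recall the earlier proofs. For $R=\mathcal O_K$ the results are due to Breuil \cite{Breuil} and Kisin \cite{Kisin}; Brinon and Trihan \cite{BT} allowed imperfect residue fields. Kim deduces Theorem~\ref{intro:Breuil} from de~Jong's theorem \cite{dJ} and Grothendieck--Messing theory \cite{Messing}. Following \cite[Appendix~A]{Kisin}, he lifts first to $R/(p)$ and then to $R$, and identifies Frobenius modules by successive approximation. Proposition~\ref{intro:KB} has a separate proof. Essential surjectivity needs a second and more delicate approximation, modelled on Caruso and Liu \cite{CarusoLiu}, and full faithfulness is reduced to Kisin's theorem. Cais and Lau \cite[\S\S2.2--2.3]{CaisLau} shortened this half: they reduce modulo $p$ by comparing groupoids of extensions, and then apply the deformation theorem \cite[Theorem~3.2]{LauFrames} twice. Their argument, combined with Kim's proof of Theorem~\ref{intro:Breuil}, is the simplest earlier route that we know. There are also classifications over far more general bases \cite{LauDivided, ALB, GM, HL}, which rest on descent from semiperfect rings, on prisms, or on sheared Witt vectors.

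Our proof uses the same classical Dieudonn\'e theory as Kim's proof of Theorem~\ref{intro:Breuil}, and it obtains both halves from one argument. Let $\Sig_n=\Sig/(u^n)$, and let $S_n$ be the image of $S$ in $\Sig_n[1/p]$. It is a torsion-free divided power thickening of a quotient $R_n$ of $R$. The main point is to regard $\Sig_n$ as a thickening of the \emph{same} ring $R_n$, rather than of $\Sig_n/(E)$. There are then three categories at level $n$: $p$-divisible groups over $R_n$, modules over $S_n$, and modules over $\Sig_n$. In each of them, lifting to level $n+1$ amounts to lifting the Hodge filtration from $R_n$ to $R_{n+1}$. For groups this is the Grothendieck--Messing theorem. For both kinds of modules it holds because Frobenius kills the ambiguity of a lift, so that the operator which one usually iterates is constant (Lemma~\ref{lem:lifting}). At level one we have $\Sig_1=S_1=R_0$, and de~Jong's theorem applies. No successive approximation, d\'evissage modulo $p$, theory of displays, or prior classification over $\mathcal O_K$ is needed.

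The closest earlier work is that of Vasiu and Zink \cite{VZ} and Lau \cite{LauFrames}, over complete regular local rings with perfect residue field. Our definition of a window follows \cite[\S2]{VZ}, and the modification of the filtration in Lemma~\ref{lem:lifting} is taken from \cite[\S3]{VZ}. For Eisenstein $E$, the truncations of $S$ and a form of the bound \eqref{eqn:Rn} appear in \cite[\S5]{VZ}. Matching lifts of Hodge filtrations level by level is the method of \cite{LauFrames}. Those papers reach $p$-divisible groups through Zink's classification by Dieudonn\'e displays. What we add is the direct comparison of the three towers over the common rings $R_n$, which removes that input and works over non-local bases. Frames and windows originate with Zink \cite{Zink}, and the operator $\Theta$ below is the one in Dwork's trick and in \cite[Lemma~A.4]{Kisin}.

In \S\ref{sec:rings} we construct the rings and prove the one estimate that we need. The lifting lemma is in \S\ref{sec:windows}. We apply it to $p$-divisible groups in \S\ref{sec:Breuil} and to Kisin modules in \S\ref{sec:Kisin}.

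\section{Setting and some commutative algebra}\label{sec:rings}
\subsection{Conventions}
Throughout, $p>2$, so that $\ord_p(q!)\le q/2$ for all $q\ge0$. Projective modules are finitely generated. The linearisation of a $\vphi$-linear map $F\colon M\to N$ is written $F^\sharp\colon\vphi^*M\to N$. In a torsion-free $\mathbb Z_p$-algebra we put $x^{[i]}=x^i/i!$, and a \emph{PD ideal} is an ideal stable under $x\mapsto x^{[i]}$ for all $i\ge1$. A sum of PD ideals is a PD ideal. PD thickenings are required to be compatible with the divided powers on $(p)$. Limits and fibre products of categories are taken in the $2$-categorical sense.

\subsection{Hypotheses on the base ring}\label{subsec:setting}
Let $R_0$ be a $p$-adically complete, $p$-torsion-free ring with a lift of Frobenius $\vphi$, such that $\ol R:=R_0/(p)$ locally has a finite $p$-basis. In particular $\ol R$ is reduced. Extend $\vphi$ to $\Sig:=R_0[[u]]$ by $\vphi(u)=u^p$, and fix
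\[
E=p+a_1u+\dots+a_eu^e,\qquad e\ge1,\quad a_i\in R_0,\quad a_e\in R_0^\times .
\]
We do not assume that $p$ divides $a_1,\dots,a_{e-1}$. Put
\[
d:=\vphi(E),\qquad \Sig_n:=\Sig/(u^n),\qquad R:=\Sig/(E),
\]
and let $\varpi\in R$ be the image of $u$. Both $E$ and $d$ are units in $\Sig_n[1/p]$, hence non-zero-divisors in $\Sig_n$ and in $\Sig$. It follows that $\varpi$ is a non-zero-divisor and that $R=\varprojlim\Sig_n/(E)$. We have $R/(\varpi)=\ol R$, and $R$ is $p$-adically complete because $p\in\varpi R$.

The following two conditions are those of \cite[\S2.2]{Kim}. We impose them only where we say so.
\begin{description}
\item[Formally finite type] $R$ is $J$-adically complete for a finitely generated ideal $J\ni\varpi$, and $R/J$ is finitely generated over a field.
\item[Normality] $\ol R$ is a finite product of normal domains.
\end{description}
Kim starts from the ring $R_0[u]/(E)$ and identifies it with $\Sig/(E)$, which is its $u$-adic completion. The two agree if $E$ is Eisenstein, or if $R_0[u]/(E)$ satisfies the first condition.

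By a \emph{point} we mean a map $\ol R\to\kappa$ to the perfect closure of a residue field. It lifts to $R_0\to W(R_0)\to W(\kappa)$, where the first arrow is the Cartier map attached to $\vphi$. The ring $W(\kappa)$, with the image of $E$, is again an instance of our setting. Since $\ol R$ is reduced, $\Sig/(p)$ embeds in $\prod\kappa[[u]]$. So $E$ is a non-zero-divisor modulo $p$, and $R$ is $p$-torsion-free.

\subsection{The ring $S$ and its truncations}\label{subsec:S}
Inside $\Sig[1/p]$ put
\[
P^k:=\sum_{i\ge k}\Sig\, E^{[i]},\qquad P:=P^0,\qquad J_n:=P\cap u^n\Sig[1/p].
\]
The module $P^k/P^{k+1}$ is generated by $E^{[k]}$ and killed by $E$. Mapping it to $E^k\Sig[1/p]/E^{k+1}\Sig[1/p]\cong R[1/p]$, we find that
\begin{equation}\label{eqn:gr}
P^k/P^{k+1}\cong R\qquad\text{and}\qquad P\cap E^k\Sig[1/p]=P^k .
\end{equation}
In the divided power polynomial ring $\Sig\langle y\rangle$, the element $y-E$ is a non-zero-divisor modulo $p$, as one sees from terms of lowest degree. So $\Sig\langle y\rangle/(y-E)$ is $p$-torsion-free, and therefore equal to $P$. Thus $P$ is the divided power envelope of $\Sig\to R$, and $P/pP=\bigoplus_{j\ge0}\Sig/(p,E^p)\cdot E^{[pj]}$. The image of $P^{pk}$ consists of the summands with $j\ge k$, whence
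\begin{equation}\label{eqn:sep}
\textstyle\bigcap_k\,(pP+P^k)=pP .
\end{equation}

Let $S$ be the $p$-adic completion of $P$, with the PD ideal $\Fil^1S:=\ker(S\to R)$. Write $d=E^p+p\delta$. Then $\delta\in\Sig$ is a unit, as its constant term is $1-p^{p-1}$. Hence $c:=d/p=\delta+(p-1)!\,E^{[p]}$ lies in $P$. It is a unit in $S$, since $E^{[p]}$ is nilpotent modulo $p$. From $\vphi(E^{[i]})=c^ip^{[i]}$ we see that $\vphi$ induces a lift of Frobenius on $P$ and on $S$.

For $n\ge1$ let $S_n:=P/J_n\subset\Sig_n[1/p]$. Let $\Fil^1S_n$ be the image of $P^1$, which is a PD ideal, and put
\[
R_n:=S_n/\Fil^1S_n .
\]
We have $(E-p)^{[j]}\in J_j$, and so
\begin{equation}\label{eqn:binom}
E^{[i]}\equiv\sum_{j<n,\ j\le i}p^{[i-j]}(E-p)^{[j]}\pmod{J_n}.
\end{equation}
In particular $\Sig_n\subset S_n\subset\frac1{n!}\Sig_n$. Thus $S_n$ is $p$-adically complete, and $P\to S_n$ extends to $S$. Note that $S_1=\Sig_1=R_0$.

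\begin{lem}\label{lem:estimate}
If $k\ge1$ and $0\le m\le\lceil n/2\rceil-e(k-1)$, then $J_n\subset u^mP+P^k$.
\end{lem}
\begin{proof}
By \eqref{eqn:gr}, the module $P/(u^mP+P^k)$ has a finite filtration whose graded pieces are the free $\ol R$-modules on $u^jE^{[i]}$, for $j<m$ and $i<k$. It therefore embeds in the product of its analogues over the rings $W(\kappa)$, and we may assume that $R_0=W(\kappa)$.

Then $(p,E)=(p,u^r)$ with $1\le r\le e$, so $P=\sum_q\Sig\,u^{rq}/q!$. Discarding terms of degree less than $n$, we see that $J_n$ is spanned over $\Sig$ by the elements $u^i/q!$ with $i=\max(n,rq)$. Put $s=\ord_p(q!)$. As $rs\le i/2$, we have $i\ge m+r(s+k-1)$, and so
\[
u^i\in u^m(p,E)^{s+k-1}\subset u^m(p^s,E^k).
\]
Thus $u^i/q!$ lies in $u^m\Sig+E^k\Sig[1/p]$, and hence in $u^m\Sig+P^k$ by \eqref{eqn:gr}.
\end{proof}

The case $k=1$ gives surjections
\begin{equation}\label{eqn:Rn}
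R/(\varpi^n)\twoheadrightarrow R_n\twoheadrightarrow R/(\varpi^{\lceil n/2\rceil}).
\end{equation}
In particular $R_1=\ol R$ and $R=\varprojlim R_n$.

The ring $\wh S:=\varprojlim S_n\subset R_0[1/p][[u]]$ is larger than $S$. For Eisenstein $E$ it consists of all series $\sum b_iu^i/\lfloor i/e\rfloor!$ with $b_i\in R_0$, while $S$ consists of those with $b_i\to0$. The next lemma will show that the difference is harmless.

\begin{lem}\label{lem:Shat}
The map $S\to\wh S$ is injective, $\wh S/S$ is $p$-torsion-free, and $\vphi(\wh S)\subset S$.
\end{lem}
\begin{proof}
The ideals $p^aP+J_n$ and the ideals $u^mP+P^k$ define the same topology on $P$. Indeed, $u^nP+P^k\subset p^aP+J_n$ for large $k$ by \eqref{eqn:binom}, and $p^{mk}P+J_n\subset u^mP+P^k$ for large $n$ by Lemma~\ref{lem:estimate}. Now $S_n$ is $p$-adically complete, and $P/P^k$ is $u$-adically complete by \eqref{eqn:gr}. Hence $\wh S=\varprojlim P/P^k$.

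By \eqref{eqn:sep}, the map $S/pS=P/pP\to\wh S/p\wh S$ is therefore injective. As $S$ is $p$-adically separated and $\wh S$ is $p$-torsion-free, the first two claims follow. Finally, every element of $\wh S$ is a series $\sum f_iE^{[i]}$ with $f_i\in\Sig$. Its image under $\vphi$ is $\sum\vphi(f_i)c^ip^{[i]}$, which converges in $S$.
\end{proof}

\section{Filtered Frobenius modules and their liftings}\label{sec:windows}
\subsection{Frames and windows}\label{subsec:frames}
\begin{defn}\label{def:window}
A \emph{frame} is a $\Sig$-algebra $A$ with a compatible lift of Frobenius $\vphi$ and an ideal $I\ni E$, such that $d$ is a non-zero-divisor in $A$, $\vphi(I)\subset dA$, and the pair $(A,I+pA)$ is henselian.

A \emph{window} over $A$ consists of a projective $A$-module $M$, a submodule $\Fil^1M\supset IM$ with $M/\Fil^1M$ projective over $A/I$, and a $\vphi$-linear map $F\colon M\to M$ such that $F(\Fil^1M)$ generates $dM$. Its \emph{Hodge filtration} is the image of $\Fil^1M$ in $H(M):=M/IM$. Morphisms are linear maps respecting $\Fil^1$ and $F$. The category of windows is denoted by $\MF_A$.
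\end{defn}

We use four kinds of frames, in which $I$ is the kernel of
\[
\Sig\to R,\qquad S\to R,\qquad \Sig_n\to R_n,\qquad S_n\to R_n .
\]
For $\Sig_n$ we have $I\subset(E,u^{\lceil n/2\rceil})$ by \eqref{eqn:Rn}, which gives $\vphi(I)\subset d\Sig_n$. The rings $\Sig$ and $\Sig_n$ are $(p,u)$-adically complete, which gives the henselian property. The rings $S$ and $S_n$ are $p$-adically complete and satisfy $dA=pA$, and $x^p\in pA$ for $x\in I$; so they too are frames. The category $\MF_S$ is the one called $\MF_S(\vphi)$ in \cite{Kim}.

Let $M$ be a window. By the henselian property we can write $M=L\oplus T$ with $\Fil^1M=L\oplus IT$. Define $\Psi\colon M\to M$ to be $F/d$ on $L$ and $F$ on $T$. Then $\Psi^\sharp$ is surjective. It is bijective because $\vphi^*M$ and $M$ have the same rank: every maximal ideal contains $p$, and so is its own preimage under $\vphi$. Conversely, every triple $(L,T,\Psi)$ with $\Psi^\sharp$ bijective defines a window. In particular, windows admit base change along $\Sig$-algebra maps respecting $\vphi$ and $I$.

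This description shows that $F^\sharp[1/d]$ is invertible and that $d(F^\sharp)^{-1}$ is defined over $A$. For windows $M,N$ and a linear map $g\colon M\to N$ we may therefore put
\begin{equation}\label{eqn:Theta}
\Theta(g):=F_N^\sharp\circ\vphi^*g\circ(F_M^\sharp)^{-1}\in d^{-1}\Hom_A(M,N).
\end{equation}
We have $\Theta(g)\circ F=F\circ g$, and $g$ commutes with $F$ if and only if $\Theta(g)=g$.

\subsection{The lifting lemma}
Fix $n\ge1$. We first name the property that our three towers will share. Consider a functor $\cC'\to\cC$, written $X\mapsto\ol X$, together with the following data:
\begin{itemize}
\item for each $X\in\cC'$, a projective $R_{n+1}$-module $H(X)$ with a direct summand $\Fil^1H(X)$;
\item for each $f\colon\ol X\to\ol Y$, a linear map $\wt f\colon H(X)\to H(Y)$ which respects the filtrations after reduction to $R_n$. The rule $f\mapsto\wt f$ must preserve identities and composition.
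\end{itemize}

\begin{defn}
The functor $\cC'\to\cC$ is \emph{governed by the Hodge filtration} if the following hold.
\begin{itemize}
\item[(a)] Every object of $\cC$ is isomorphic to some $\ol X$.
\item[(b)] A morphism $f\colon\ol X\to\ol Y$ has at most one lift $X\to Y$, and has one if and only if $\wt f$ respects the filtrations.
\item[(c)] If a direct summand $U\subset H(X)$ has the same reduction to $R_n$ as $\Fil^1H(X)$, then there are $Y\in\cC'$ and an isomorphism $f\colon\ol Y\to\ol X$ with $\wt f(\Fil^1H(Y))=U$.
\end{itemize}
\end{defn}

\begin{lem}\label{lem:formal}
Let $\cC'\to\cC$ and $\cD'\to\cD$ be governed by the Hodge filtration. Let $\Phi'\colon\cC'\to\cD'$ and $\Phi\colon\cC\to\cD$ be functors compatible with reduction, with the filtered modules $H$, and with $f\mapsto\wt f$. Then $\cC'\to\cC\times_{\cD}\cD'$ is an equivalence.
\end{lem}
\begin{proof}
By (b), $f$ lifts if and only if $\Phi f$ does, and lifts are unique. This is full faithfulness. By (a), an object of the fibre product is given, up to isomorphism, by $X\in\cC'$, $M\in\cD'$ and $\alpha\colon\Phi\ol X\cong\ol M$. Applying (c) to $U=\wt\alpha^{-1}(\Fil^1H(M))$, we may change $X$ so that $\wt\alpha$ matches the filtrations. Then $\alpha$ and $\alpha^{-1}$ lift by (b), and the lifts are mutually inverse.
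\end{proof}

\begin{lem}\label{lem:lifting}
Let $A'\to A$ be either $\Sig_{n+1}\to\Sig_n$ or $S_{n+1}\to S_n$. For windows $M,N$ over $A'$, every morphism $f\colon\ol M\to\ol N$ over $A$ has a unique $A'$-linear lift $f'\colon M\to N$ commuting with $F$. If $\wt f\colon H(M)\to H(N)$ is the map induced by $f'$, then $\MF_{A'}\to\MF_A$ is governed by the Hodge filtration.
\end{lem}
\begin{proof}
Let $\mathfrak z\subset A'$ be the kernel of $\vphi$, so that $F$ kills $\mathfrak zM$ and $\mathfrak zN$. The kernel $\mathfrak a$ of $A'\to A$ lies in $u^n\Sig_{n+1}[1/p]$, so $\mathfrak a^2=0$ and $\mathfrak a\subset\mathfrak z$. If $I'$ is the ideal of the frame $A'$, then
\begin{equation}\label{eqn:z}
\ker(A'\to R_n)\subset I'+\mathfrak z .
\end{equation}
Indeed, for $S_{n+1}$ this kernel is $I'+\mathfrak a$. For $\Sig_{n+1}$ it lies in $(E,u^{\lceil n/2\rceil})$ by \eqref{eqn:Rn}, and $p\lceil n/2\rceil>n$.

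Let $g\colon M\to N$ be any linear lift of $f$. By \eqref{eqn:z} we have $g(\Fil^1M)\subset\Fil^1N+\mathfrak zN$, and hence
\[
\Theta(g)\bigl(F(\Fil^1M)\bigr)=F\bigl(g(\Fil^1M)\bigr)\subset dN .
\]
As $F(\Fil^1M)$ generates $dM$, the map $\Theta(g)$ takes $M$ into $N$. It lifts $\Theta(f)=f$, and it does not depend on $g$ because $\vphi(\mathfrak a)=0$. So $\Theta$ is a constant self-map of the set of lifts of $f$, and its value $f'$ is its only fixed point. By uniqueness, $f\mapsto f'$ preserves identities and composition, and (b) holds.

For (a), lift a triple $(L,T,\Psi)$ along the square-zero ideal $\mathfrak a$. For (c), let $Q\subset M$ be the preimage of $U$. By \eqref{eqn:z} we have $Q+\mathfrak zM=\Fil^1M+\mathfrak zM$, so $F(Q)=F(\Fil^1M)$. Thus $(M,Q,F)$ is a window with the same reduction as $M$, and we take $f$ to be the identity.
\end{proof}

\subsection{Passage to the limit}
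\begin{prop}\label{prop:windows}
The base change functors $\MF_\Sig\to\MF_S\to\varprojlim\MF_{S_n}$ are both equivalences.
\end{prop}
\begin{proof}
Base change along $\Sig_{n+1}\to S_{n+1}$ leaves $H$ and its filtration unchanged, since both frames have quotient $R_{n+1}$. It commutes with $f\mapsto f'$ by uniqueness. Lemmas~\ref{lem:formal} and~\ref{lem:lifting} now show, by induction from $\Sig_1=S_1$, that $\MF_{\Sig_n}\to\MF_{S_n}$ is an equivalence for every $n$.

Projective modules over $\Sig$ are the same as compatible systems of projective modules over the $\Sig_n$. By \eqref{eqn:Rn}, the same is true for $R$ and the $R_n$. Hence $\MF_\Sig\to\varprojlim\MF_{\Sig_n}$ is fully faithful, and any system of windows comes from a triple $(M,\Fil^1M,F)$ with $M/\Fil^1M$ projective over $R$. Write $M=L\oplus T$ with $\Fil^1M=L\oplus ET$. The resulting maps $\Psi$ over the $\Sig_n$ are compatible, and their limit exhibits this triple as a window. So the composite of the two functors is an equivalence.

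It remains to see that the second functor is fully faithful. Let $M,N\in\MF_S$, and let $K=\Hom_S(M,N)$, a projective $S$-module. By Lemma~\ref{lem:Shat} we have $K\subset\wh S\otimes_SK$. A compatible system of morphisms over the $S_n$ gives $h\in\wh S\otimes_SK$ with $\Theta(h)=h$. Since $d\Theta$ is a $\vphi$-linear endomorphism of $K$ and $\vphi(\wh S)\subset S$, we get $dh=d\Theta(h)\in K$. Since $dS=pS$ and $\wh S/S$ is $p$-torsion-free, $h\in K$. Finally, $h$ respects the Hodge filtrations because $R=\varprojlim R_n$.
\end{proof}

\section{Classification of $p$-divisible groups by Breuil modules}\label{sec:Breuil}
\subsection{Review: Dieudonn\'e crystals}\label{subsec:review}
Let $\BT(B)$ be the category of $p$-divisible groups over a $p$-adically complete ring $B$. To $G\in\BT(B)$ one attaches a finite locally free crystal $\DD(G)$ and a direct summand $\omega_G\subset\DD(G)(B)$, compatibly with base change. Over $B/(p)$ there are maps $F\colon\vphi^*\DD(G)\to\DD(G)$ and $V\colon\DD(G)\to\vphi^*\DD(G)$ whose composites are $p$; see \cite{BBM}. We quote three theorems.
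\begin{itemize}
\item[(D1)] Let $C\to B$ be a PD thickening of $\mathbb F_p$-algebras, so that the Frobenius of $C$ factors through a map $B\to C$. Then the kernel of $F$ on $\vphi^*(\DD(G)(C))=C\otimes_B\DD(G)(B)$ is $C\otimes_B\omega_G$ \cite[Proposition~4.3.10]{BBM}.
\item[(D2)] Let $B'\to B$ be a PD thickening with nilpotent divided powers and with $p$ nilpotent in $B'$. Then $G\mapsto(G_B,\omega_G)$ is an equivalence from $\BT(B')$ to the category of pairs $(G_0,U)$, where $G_0\in\BT(B)$ and $U\subset\DD(G_0)(B')$ is a direct summand lifting $\omega_{G_0}$. This is the Grothendieck--Messing theorem \cite[Ch.~V, Theorem~1.6]{Messing}. See \cite[Th\'eor\`eme~4.4]{Illusie} for the existence of lifts, and \cite[\S3]{BM} for the comparison of the constructions of $\DD$.
\item[(D3)] A \emph{Dieudonn\'e module} over $R_0$ is a projective module $M$ with an integrable, topologically quasi-nilpotent connection $M\to M\otimes_{R_0}\wh\Omega_{R_0}$ and horizontal maps $F^\sharp\colon\vphi^*M\to M$, $V\colon M\to\vphi^*M$ whose composites are $p$. Here $\wh\Omega$ denotes $p$-adically continuous differentials. The functor $G\mapsto\DD(G)(R_0)$ from $\BT(\ol R)^\op$ to Dieudonn\'e modules is an equivalence in the formally finite-type case \cite[Main Theorem~1, with \S\S2.2--2.4]{dJ}. It is fully faithful under the normality condition \cite[Proposition~1.3.3, Th\'eor\`eme~4.1.1]{BM}.
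\end{itemize}

\begin{lem}\label{lem:iswindow}
Let $A$ be $S$ or $S_n$, and let $G\in\BT(A/I)$. Then $M=\DD(G)(A)$, with its Frobenius and with $\Fil^1M$ the preimage of $\omega_G$, is a window.
\end{lem}
\begin{proof}
Write $M=L\oplus T$ with $\Fil^1M=L\oplus IT$. By (D1) for $A/(p)\to A/(I+pA)$, the kernel of $F^\sharp$ modulo $p$ is the reduction of $\vphi^*L$. Hence $F(\Fil^1M)\subset pM=dM$, and $V(M)\subset\vphi^*L+d\,\vphi^*M$. Applying $F^\sharp$ to the second inclusion shows that $pM$ lies in the span of $F(L)$ and $dF(M)=F(EM)$.
\end{proof}

By the crystal property, these windows are compatible with base change along $S\to S_{n+1}\to S_n$.

\subsection{Reduction to the special fibre}
\begin{prop}\label{prop:cartesian}
The functor $G\mapsto(G_{\ol R},\DD(G)(S))$ is an equivalence
\[
\BT(R)^\op\longrightarrow\BT(\ol R)^\op\times_{\MF_{R_0}}\MF_S .
\]
\end{prop}
\begin{proof}
The kernel $\mathfrak a$ of $S_{n+1}\to S_n$ has square zero and $S_{n+1}$ is torsion-free. So $\mathfrak a$ is a PD ideal, with $x^{[i]}=0$ for $i\ge2$. Since $\Fil^1S_{n+1}$ and $(p)$ are also PD ideals, $S_{n+1}\to R_n$ is a PD thickening. Dividing by $\Fil^1S_{n+1}$, we obtain a PD thickening $R_{n+1}\to R_n$. Its divided powers are nilpotent, because its kernel is the image of $\mathfrak a$. Thus (D2) says that $\BT(R_{n+1})^\op\to\BT(R_n)^\op$ is governed by the Hodge filtration, where
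\[
H(G)=\DD(G)(R_{n+1}),\qquad\Fil^1H(G)=\omega_G,\qquad\wt f=\DD(f)(R_{n+1}).
\]

Let $f$ be a morphism over $R_n$ between groups defined over $R_{n+1}$. Then $\DD(f)(S_{n+1})$ lifts $\DD(f)(S_n)$ and commutes with $F$, so it is the lift given by Lemma~\ref{lem:lifting}. It also reduces to $\DD(f)(R_{n+1})$. Hence Lemma~\ref{lem:formal} applies to the functors of Lemma~\ref{lem:iswindow}, and by induction on $n$ we get
\[
\BT(R_n)^\op\cong\BT(\ol R)^\op\times_{\MF_{R_0}}\MF_{S_n}.
\]
Now take the limit over $n$. On the left we obtain $\BT(R)^\op$, by \eqref{eqn:Rn} and the $\varpi$-adic completeness of $R$ (\emph{cf.} \cite[Lemma~2.4.4]{dJ}). On the right we use Proposition~\ref{prop:windows}.
\end{proof}

\subsection{Breuil modules}
\begin{defn}\label{def:Breuil}
Let $\MF_{R_0}^\nabla$ be the category of windows over $R_0=S_1$ with an integrable, topologically quasi-nilpotent connection for which $F^\sharp$ is horizontal. A \emph{Breuil $S$-module} is a window $\M$ over $S$ with such a connection on $R_0\otimes_S\M$. In other words, Breuil modules form the category $\MF_{R_0}^\nabla\times_{\MF_{R_0}}\MF_S$.
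\end{defn}

\begin{thm}\label{thm:Breuil}
The functor $\M^*\colon G\mapsto\DD(G)(S)$ from $\BT(R)^\op$ to Breuil $S$-modules is an equivalence in the formally finite-type case. It is fully faithful under the normality condition.
\end{thm}
\begin{proof}
An object $M$ of $\MF^\nabla_{R_0}$ is a Dieudonn\'e module, with $V=p(F^\sharp)^{-1}$. Since Frobenius is injective on $\ol R$, the description by $(L,T,\Psi)$ gives $\Fil^1M=F^{-1}(pM)$. So $\MF^\nabla_{R_0}$ is a full subcategory of the category of Dieudonn\'e modules. By (D3), the functor $\BT(\ol R)^\op\to\MF^\nabla_{R_0}$ is therefore an equivalence in the first case and fully faithful in the second. Take the fibre product with $\MF_S$ over $\MF_{R_0}$ and apply Proposition~\ref{prop:cartesian}.
\end{proof}

\begin{rmk}
Kim also considers the category $\MF_S(\vphi,\nabla)$, in which the connection is given on all of $\M$ and takes values in $\M\otimes_\Sig\wh\Omega_\Sig$. The functor $\M^*$ factors through it. Restricting the connection to $u=0$ is a fully faithful functor to Breuil modules. Indeed, let $h$ be a morphism of windows which is horizontal at $u=0$. Embed $S$ in $R_0[1/p][[u]]$, and give $u$ and $\mathrm du$ order one. Then $\nabla h$ has order at least one. It is fixed by $\Theta\otimes\mathrm d\vphi$, which takes order $\ge m$ to order $\ge pm$, so $\nabla h=0$. Hence Theorem~\ref{thm:Breuil} also holds with $\MF_S(\vphi,\nabla)$ as the target.
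\end{rmk}

\section{Kisin modules}\label{sec:Kisin}
\subsection{Definitions and comparison with Breuil modules}
\begin{defn}\label{def:Kisin}
Let $\Mod_\Sig$ be the category of projective $\Sig$-modules $\gM$ with a $\vphi$-linear endomorphism $\vphi_\gM$ such that $E$ kills the cokernel of $\phi:=\vphi_\gM^\sharp$. A \emph{Kisin $\Sig$-module} is such an $\gM$ together with an integrable, topologically quasi-nilpotent connection on $R_0\otimes_{\vphi,\Sig}\gM$ for which Frobenius is horizontal.
\end{defn}

The map $\phi[1/E]$ is a surjection of projective modules of equal rank, hence bijective. So there is an injective map $\psi:=E\phi^{-1}\colon\gM\to\vphi^*\gM$. The following translation is standard; \emph{cf.} \cite[\S2]{VZ} and \cite[\S2.1]{CaisLau}.

\begin{lem}\label{lem:dictionary}
The functor $\gM\mapsto(\vphi^*\gM,\ \psi(\gM),\ \vphi\otimes\vphi_\gM)$ is an equivalence $\Mod_\Sig\to\MF_\Sig$.
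\end{lem}
\begin{proof}
We have $F(\psi(x))=d\otimes x$. So the triple is a window provided that the $R$-module $C=\coker\psi$ is projective. Modulo $u$ we have $\phi\psi=p$. Hence $\psi$ is injective modulo $u$, and $C$ has no $\varpi$-torsion. By elementary divisors over $W(\kappa)$, the ranks of $\phi$ and $\psi$ at any point $\ol R\to\kappa$ add up to the rank of $\gM$. Both ranks are lower semicontinuous on $\Spec\ol R$, so both are locally constant. As $\ol R$ is reduced, $C/\varpi C$ is projective. Lift it to a projective $R$-module $Q$ with a map $Q\to C$, which is surjective by Nakayama's lemma. The kernel $Z$ satisfies $Z=\varpi Z$, so $Z\subset\bigcap\varpi^iQ=0$.

Conversely, let $M$ be a window. The module $\gM:=\Fil^1M=L\oplus ET$ is projective, and we put $\vphi_\gM:=E\cdot(F/d)$. The map $(F/d)^\sharp\colon\vphi^*\gM\to M$ is bijective, since $\Psi^\sharp$ is. It identifies $\phi$ with $E\colon M\to\Fil^1M$, $\psi$ with the inclusion, and $\vphi\otimes\vphi_\gM$ with $F$. This gives a quasi-inverse.
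\end{proof}

The base change of this window to $S$ is $S\otimes_{\vphi,\Sig}\gM$. Its $\Fil^1$ is the preimage of $\Fil^1S\otimes_\Sig\gM$ under $1\otimes\phi$, because $\psi(\gM)=\phi^{-1}(E\gM)$. It is thus the object attached to $\gM$ in \cite[\S6.1]{Kim}.

\begin{prop}\label{prop:KB}
For every $R$ as in \S\ref{subsec:setting}, the functor $\gM\mapsto S\otimes_{\vphi,\Sig}\gM$ is an equivalence from $\Mod_\Sig$ to $\MF_S$, and from Kisin $\Sig$-modules to Breuil $S$-modules.
\end{prop}
\begin{proof}
The first claim is Lemma~\ref{lem:dictionary} together with Proposition~\ref{prop:windows}. The second follows, since on both sides the extra datum is a connection on the same module $R_0\otimes_{\vphi,\Sig}\gM$.
\end{proof}

\subsection{The classification}
\begin{cor}\label{cor:Kisin}
There is a functor $\gM^*$ from $\BT(R)^\op$ to Kisin $\Sig$-modules, with a natural isomorphism of Breuil modules $S\otimes_{\vphi,\Sig}\gM^*(G)\cong\DD(G)(S)$. It is an equivalence in the formally finite-type case, and fully faithful under the normality condition. The functors $\gM^*$, $\M^*$ and $S\otimes_{\vphi,\Sig}(-)$ preserve and reflect short exact sequences.
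\end{cor}
\begin{proof}
Compose $\M^*$ with a quasi-inverse of the equivalence in Proposition~\ref{prop:KB}. By Theorem~\ref{thm:Breuil}, only exactness remains.

The rings $\Sig$, $S$ and $R$ have the same closed points as $\ol R$. A three-term complex of projective modules is short exact if and only if it is so over the perfect closure $\kappa$ of the residue field at each closed point. The same holds for $p$-divisible groups, by Nakayama's lemma and the fibrewise flatness criterion applied to their $p^m$-torsion. Over $\kappa$, the Breuil module of $G$ becomes the Dieudonn\'e module of $G_\kappa$ modulo $p$, and $S\otimes_{\vphi,\Sig}\gM$ becomes the Frobenius twist of $\kappa\otimes\gM$. By Dieudonn\'e theory over a perfect field, the three notions of exactness therefore agree.

The sequence of submodules $\Fil^1$ is then exact as well. Indeed, the Hodge filtration of $S\otimes_{\vphi,\Sig}\gM$ is $\psi(\gM)/E\vphi^*\gM\cong\coker\phi$. This is exact in $\gM$ by the snake lemma, since $\phi$ is injective.
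\end{proof}

\begin{rmk}
The two extra conditions of \S\ref{subsec:setting} were used only through (D3). Lau \cite{LauDivided} has shown that the crystalline Dieudonn\'e functor is an equivalence over every $\mathbb F_p$-scheme which locally has a $p$-basis. With this in place of (D3), the same proof makes $\M^*$ and $\gM^*$ equivalences for every $R$ as in \S\ref{subsec:setting}.
\end{rmk}

\end{document}
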